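\documentclass{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,url}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\left\langle#1\right\rangle}
\newcommand{\ceil}[1]{\left\lceil#1\right\rceil}
\DeclareMathOperator{\im}{im}

\title{Sharp bounds on tensor rank of $(n,2,m)$ matrix multiplication}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For fixed $n\ge 4$, multiplying an $n\times 2$ matrix by a $2\times m$ matrix over an infinite field has tensor rank $(n+2)m+\Theta(m^{1-1/(2n-1)})$.
For $m\ge n=3$ the rank is at least $\ceil{\frac{150m+6}{31}}$. The Hopcroft-Kerr bound $5m$ is optimal for $m\le 8$, but for $m=14$ it is beaten over every field except $\F_2$.
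We also prove lower bounds of $26$ and $32$ for the formats $(4,2,4)$ and $(4,2,5)$, matching known algorithms.
All lower bounds hold over arbitrary fields.
\end{abstract}

\section{Introduction}
A decomposition of length $r$ of the matrix multiplication tensor $\ang{n,l,m}$ is an identity
\[AB=\sum_{p=1}^r \alpha_p(A)\beta_p(B)C_p\qquad \forall A\in\F^{n\times l},\ B\in\F^{l\times m},\]
where $\alpha_p,\beta_p$ are linear forms and $C_p\in\F^{n\times m}$. The least such $r$ is the rank $R(\ang{n,l,m})$; see \cite{survey} for background.

We study the case $l=2$. Hopcroft and Kerr \cite{hopcroft} proved $R(\ang{n,2,m})\le\ceil{\frac{3nm+\max(n,m)}{2}}$, which is $5m$ for $m\ge n=3$.
Shitov \cite{shitov} showed that their bound is optimal for $n=2$.
Extending his argument, Yang \cite{yang} proved
\[R(\ang{3,2,m})\ge \frac{24m+2}{5}\quad (m\ge 3),\qquad R(\ang{n,2,m})\ge (n+2)m+n-3\quad (m\ge n\ge 4).\]
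Tsyganov et al.\ \cite{tsyganov} had shown $R(\ang{3,2,m})>\frac{24m}{5}$, refining an earlier version of \cite{yang}.

We prove the following:

\begin{theorem}
\label{n2m}
For each $n\ge 4$ there are constants $c,C>0$ such that for all $m\ge 1$,
\[c\,m^{1-\frac{1}{2n-1}}\ \le\ R(\ang{n,2,m})-(n+2)m\ \le\ C\,m^{1-\frac{1}{2n-1}}.\]
The lower bound holds over every field and the upper bound over every infinite field.
\end{theorem}

\begin{theorem}
\label{32m}
Over every field, $R(\ang{3,2,m})\ge\ceil{\frac{150m+6}{31}}$ for $m\ge 3$, and $R(\ang{3,2,m})=5m$ for $3\le m\le 8$.
Over every field other than $\F_2$, $R(\ang{3,2,14})\le 69$.
\end{theorem}

\begin{theorem}
\label{42m}
Over every field, $R(\ang{4,2,4})\ge 26$ and $R(\ang{4,2,5})\ge 32$.
\end{theorem}

Theorem \ref{n2m} shows that Yang's coefficient $n+2$ is exact, and it replaces his constant term $n-3$ with a term of the correct order in $m$.
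Earlier algorithms for long rectangular products \cite{brockett,lotti,uznanski} concern regimes in which at least two dimensions grow. We are not aware of one that attains the coefficient $n+2$ for a fixed $n\ge4$.

Theorem \ref{32m} raises the coefficient $\frac{24}{5}=4.8$ to $\frac{150}{31}\approx 4.839$ and settles the cases $m=7,8$. It also shows that the formula $5m$ does not persist.
We do not determine $\lim_m R(\ang{3,2,m})/m$, which exists by subadditivity and now lies in $[\frac{150}{31},\frac{69}{14}]$ for $\F\ne\F_2$.

Theorem \ref{42m} closes the two gaps of size one noted in \cite{yang}. By \cite{hopcroft}, $R(\ang{4,2,4})=26$, and by \cite{novikov}, $R(\ang{4,2,5})=32$ in characteristic $0$.

\section{Previous work}
We first put the argument of \cite{shitov,yang} in a form that records its slack.
For lower bounds we may assume that $\F$ is algebraically closed and that no $\alpha_p$ is zero.

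Let $N=\F^n$ and $M=\F^m$. Define $W:\F^r\to N\otimes M$ by $W(v)=\sum_p v_pC_p$, and multiply vectors of $\F^r$ coordinatewise.
Write $\alpha=(\alpha_p)_p$ and $\beta=(\beta_p)_p$. For a column $x\in N$ and a row $y\in M$, put
\[a(x)=\alpha\begin{bmatrix}x&0\end{bmatrix},\quad a'(x)=\alpha\begin{bmatrix}0&x\end{bmatrix},\quad
b(y)=\beta\begin{bmatrix}0\\y\end{bmatrix},\quad b'(y)=-\beta\begin{bmatrix}y\\0\end{bmatrix}.\]
With $a_t=a+ta'$ and $b_t=b+tb'$, the decomposition becomes
\begin{equation}
\label{decomp}
W(a_s(x)b_t(y))=(s-t)\,x\otimes y\qquad\forall s,t\in\F.
\end{equation}
In particular, $b$ is injective and $W$ is surjective.
Replacing $(a,b)$ with $(a_t,b_t)$ preserves Eq.~\ref{decomp}. We make this replacement for a generic $t$ and choose a generic basis $e_0,\dots,e_{n-1}$ of $N$.
Then $a(e_0)$ has no zero entry, and after rescaling the $\alpha_p$ and $C_p$ we have $a(e_0)=1$.

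Define the following:
\begin{itemize}
\item $z_i=a(e_i)$, $w_i=a'(e_i)$ and $\ell_i=w_i-w_0z_i$. For a subspace $U\subseteq\F^r$, $NU=\sum_i z_iU\supseteq U$.
\item $J=b(M)$, $J'=b'(M)$, $K=\ker W$, $K_0=NJ\subseteq K$ and $V=NK$.
\item $k=\dim K=r-nm$, $k_0=\dim K_0$ and $\kappa=k-k_0$.
\item $g_i=z_ib'+w_ib$ and $g=g_0$. Here $z_ib'$ is the map $y\mapsto z_ib'(y)$, and so on.
\item $\mu_t(x\otimes y)=a_t(x)b_t(y)$ and $\iota(x\otimes y)=a'(x)b(y)$, so $W\iota$ is the identity.
\item $\Rel=\ker\mu_0$, of dimension $nm-k_0$, and $K^+=W^{-1}(\Rel)=K\oplus\iota(\Rel)$.
\end{itemize}
By Eq.~\ref{decomp}, the maps $g_i$ and $w_ib'$ take values in $K$, and $\F^r=K+NJ'$. Moreover,
\begin{equation}
\label{ell}
\ell_ib=g_i-z_ig,\qquad \ell_ib'=w_ib'-z_iw_0b',\qquad\text{so}\qquad \ell_i(J+J')\subseteq K+z_iK.
\end{equation}

\begin{lemma}
$NK^+=V$.
\end{lemma}
\begin{proof}
If $\rho=\sum_j e_j\otimes y_j\in\Rel$, then $\sum_j z_jb(y_j)=0$. Hence
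$z_i\iota(\rho)=z_i\sum_j g_j(y_j)-\sum_j z_jg_i(y_j)\in V$.
\end{proof}

Thus $\gamma:=\dim V-\dim K^+$ is nonnegative. Let $\delta$ be the dimension of the kernel of the surjection
\begin{equation}
\label{free}
(K/K_0)^n\to V/NK_0,\qquad (v_i)_i\mapsto \textstyle\sum_i z_iv_i.
\end{equation}
Computing $\dim V$ in two ways gives
\begin{equation}
\label{count}
nm+\gamma+\delta=\dim NK_0+(n-1)\kappa.
\end{equation}

\begin{remark}
For $n=2$ we have $\dim NK_0\le 2k_0-m$, so Eq.~\ref{count} gives Shitov's bound $r\ge\frac72m$.
\end{remark}

\section{Generic normalization}
Say that coordinate $p$ has \textit{rank two} if the forms $a(\cdot)_p$ and $a'(\cdot)_p$ are independent.
Let $\T\subseteq\F^r$ consist of the vectors supported on such coordinates.
The generic choices above give four further properties.
\begin{enumerate}[(N1)]
\item $a(x)v\ne 0$ for all nonzero $x\in N$ and $v\in J$.
\item For $i\ge1$, the support of $\ell_i$ is the set of rank-two coordinates, so $\ell_i\F^r=\T$.
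\item If $p$ has rank two and $a(\cdot)_q$ is proportional to $a(\cdot)_p$, then $\alpha_q$ is proportional to $\alpha_p$.
\item For each index set $I$, $\dim\sum_{i\in I}z_iJ$ is the maximum of $\dim\mu_t(N'\otimes M)$ over all $t$ and all $|I|$-dimensional $N'\subseteq N$.
\end{enumerate}
Properties (N2) and (N4) are nonempty open conditions.
Property (N1) is the strong normalization of \cite{yang}. By Eq.~\ref{decomp}, $a_s$ is injective on the support of $b_t(y)\ne0$ for all $s\ne t$. There are finitely many possible supports, and each rules out finitely many parameters.
Property (N3) is from \cite{tsyganov}. If $a_t(\cdot)_q=\lambda(t)a_t(\cdot)_p$ for infinitely many $t$, then $\lambda$ is a rational function. It is constant, since the entries of $a_t(\cdot)_p$ have no common zero on the projective line.

Let $J_i=z_0J+\dots+z_iJ$, $s_0=m$ and $s_i=\dim J_i/J_{i-1}$. By (N4) and submodularity, $s_0\ge s_1\ge\dots\ge s_{n-1}$.

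For $i\ge1$, let $F_i=\{y:z_ib(y)\in J\}$, which has dimension $m-s_1$. On $F_i$ define $P_i$ and $\rho_i$ by
\[z_ib(y)=b(P_iy),\qquad \rho_i(y)=e_i\otimes y-e_0\otimes P_iy\in\Rel,\]
and let $P_0$ be the identity. Then $\ell_ib=\iota\rho_i$ and $W\ell_ib=\rho_i$ on $F_i$.

If a polynomial family of linear maps has maximal rank at $0$, its derivative at $0$ sends the kernel into the image. Varying $e_1$ and $t$ in (N4) therefore gives
\begin{equation}
\label{maxrank}
z_jb(F_1)\subseteq J+z_1J,\qquad (g_i-gP_i)(F_i)\subseteq J+z_iJ.
\end{equation}

The next lemma is due to Yang \cite{yang}.

\begin{lemma}
\label{expand}
For a nonzero subspace $S\subseteq J$, $\dim NS\ge\dim S+n-1$. If $\dim S\ge n-1$, then some $x$ satisfies $\dim(S+a(x)S)\ge\dim S+n-1$.
\end{lemma}
\begin{proof}
Take $v\in S\setminus\{0\}$ of minimal support. By (N1), $a(N)v$ has dimension $n$, and it meets $S$ only in $\F v$.
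For the second claim, choose $n-1$ coordinates onto which $S$ surjects, and $x\ne0$ such that $a(x)$ vanishes on them. By (N1), $\dim a(x)S=\dim S$.
\end{proof}

The new ingredient for small formats is the space of \textit{constant relations} $\Rel_*=\bigcap_t\ker\mu_t\subseteq \Rel$.
Small slack forces most relations to be constant, while constant relations are scarce.

\begin{lemma}
\label{constant}
$\dim\Rel/\Rel_*\le 4\gamma+2\kappa$. If $\gamma=0$, then $\Rel_*=\Rel$.
\end{lemma}
\begin{proof}
For $t=0$ and for generic $t$, the form $a'(\cdot)_p$ is a multiple of $a_t(\cdot)_p$ whenever $p$ does not have rank two.
If $\rho=\sum_j e_j\otimes y_j\in\ker\mu_t$, then $\sum_j w_jb_t(y_j)$ therefore lies in $\T$, and $W$ maps it to $\rho$.
So $\ker\mu_t\subseteq W(\T)$. By (N4), its codimension there is at most
\[\nu:=\dim W(\T)/\Rel=\dim (K^++\T)/K^+.\]
Since $\mu_t$ is quadratic in $t$, $\Rel_*$ is the intersection of $\Rel$ with two other such kernels. Hence $\dim\Rel/\Rel_*\le2\nu$.

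The space $NJ+NJ'$ has codimension at most $\kappa$ in $\F^r$, and by Eq.~\ref{ell} the vector $\ell_1$ multiplies it into $V+z_1V$.
Since $z_1K^+\subseteq V$, we have $\dim(V+z_1V)/K^+\le2\gamma$. Now (N2) gives $\nu\le2\gamma+\kappa$.

If $\gamma=0$, then $K^+$ is invariant under all $z_i$, hence under the projection $\pi$ onto any joint eigenspace of the $z_i$.
Suppose this eigenspace contains a rank-two coordinate. By (N3), each $w_i$ is constant on it.
As $\F^r=K+\sum_iw_iJ$, we get $\pi\F^r=\pi K\subseteq K^+$. Thus $\T\subseteq K^+$ and $\nu=0$.
\end{proof}

Let $G_i=\{y\in F_i:\rho_i(y)\in\Rel_*\}$.

\begin{lemma}
\label{direct}
For $y\in G_i$, the identities $b_t(y)=b(y)a_t(e_0)$ and $b_t(P_iy)=b(y)a_t(e_i)$ hold at every rank-two coordinate.
The map $(y_0,\dots,y_{n-1})\mapsto \sum_{i\ge0}P_iy_i$ is injective on $(\sum_{i\ge1} G_i)\times G_1\times\dots\times G_{n-1}$.
\end{lemma}
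\begin{proof}
We have $a_t(e_i)b_t(y)=a_t(e_0)b_t(P_iy)$. At a rank-two coordinate, $a_t(e_0)$ and $a_t(e_i)$ are coprime as binary linear forms by (N2). This gives the identities.

Consequently $b'-w_0b$ sends $\sum_{i\ge0}P_iy_i$ to a vector that agrees with $\sum_{i\ge1}\ell_ib(y_i)\in\T$ at the rank-two coordinates.
If the latter is zero, applying $W$ gives $\sum_{i\ge1}\rho_i(y_i)=0$, so $y_i=0$ for $i\ge1$.
\end{proof}

\section{New lower bounds}
Put $\eps=r-(n+2)m=\kappa+s_1+\dots+s_{n-1}-m$.
We bound $\dim NK_0$ as in Cartan's test for involutivity \cite{eds}. This takes the place of the skew augmentations of \cite{yang}.

Choose $M_i\subseteq M$ of dimension $s_i$ with $J_i=J_{i-1}+z_ib(M_i)$, where $J_{-1}=0$.
Lexicographic induction on the pairs $(i,j)$ with $j\le i$ shows that every $z_jz_iJ$ lies in $\sum_{j'\le i'}z_{j'}z_{i'}b(M_{i'})$.
Hence $\dim NK_0\le\sum_i(i+1)s_i$, and Eq.~\ref{count} becomes
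\begin{equation}
\label{cartan}
(n-1)\eps\ \ge\ \gamma+\delta+\sum_{i=1}^{n-1}(n-2-i)s_i.
\end{equation}
For $n\ge4$ the sum is at least $s_1-s_{n-1}\ge0$. For $n=3$ it can be negative, so we treat that case separately.

\subsection{$n=3$}
Following \cite{yang}, define
\begin{itemize}
\item $F=F_1\cap F_2$ and $f=\dim F$;
\item $\Delta=\dim\Rel-2f$, the codimension of $\rho_1(F)+\rho_2(F)$ in $\Rel$;
\item $F^-=\{y\in F:P_1y,P_2y\in F\}$.
\end{itemize}
For $y\in F$, the tensor $e_1\otimes P_2y-e_2\otimes P_1y$ lies in $\Rel$. If it lies in $\rho_1(F)+\rho_2(F)$, then $y\in F^-$. So $\dim F/F^-\le\Delta$.

The kernel of the multiplication map $N\otimes K_0\to NK_0$ contains the image of
\[\Lambda^2N\otimes M\to N\otimes K_0,\qquad (e_i\wedge e_j)\otimes y\mapsto e_i\otimes z_jb(y)-e_j\otimes z_ib(y).\]
An element killed by this map is determined by its $e_1\wedge e_2$ component, which must lie in $F$.
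Thus $\dim NK_0\le3k_0-3m+f$. Together with Eq.~\ref{count} and $2f+\Delta=3m-k+\kappa$, this yields
\begin{equation}
\label{three}
f\ge 6m-3k+\kappa+\gamma,\qquad 5k-9m\ge\kappa+2\gamma+\Delta.
\end{equation}

\begin{lemma}
\label{f-bound}
$f\le\Delta+6\gamma+3\kappa$.
\end{lemma}
\begin{proof}
By Lemma \ref{constant}, $\dim(F\cap G_i)\ge f-4\gamma-2\kappa$. Lemma \ref{direct} then gives
\[3(f-4\gamma-2\kappa)\le\dim(F+P_1F+P_2F)\le f+2\dim F/F^-\le f+2\Delta.\qedhere\]
\end{proof}

If $r\ge5m$ there is nothing to prove, so assume $k<2m$. Then $f\ge3$.
If $F^-=0$, then $\Delta\ge f\ge3$. Otherwise Lemma \ref{expand} applied to $b(F^-)$ gives $\Delta\ge\dim F/F^-\ge2$.
By Eq.~\ref{three} and Lemma \ref{f-bound},
\[6m-3k\le\Delta+5\gamma+2\kappa\le\tfrac52(5k-9m)-\tfrac32\Delta.\]
Hence $31k\ge57m+6$, that is, $r\ge\frac{150m+6}{31}$.

Now suppose also that $m\le8$. Then $2\gamma+\Delta\le5k-9m\le m-5\le3$, so $\gamma=0$.
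By Lemma \ref{constant}, $F\subseteq G_1\cap G_2$, and Lemma \ref{direct} gives $m\ge3f\ge9$, a contradiction.
This proves the lower bounds in Theorem \ref{32m}.

\subsection{$n\ge4$}
We show that a decomposition with small $\eps$ yields an approximate representation of the Weyl algebra in $2n-1$ variables, in which the variables are diagonal. We then bound how accurate such a representation can be.

All implied constants depend only on $n$. We write
\begin{itemize}
\item $\phi\approx\psi$ if the linear map $\phi-\psi$ has rank $O(\eps)$;
\item $U\lesssim U'$ if $\dim(U+U')/U'=O(\eps)$, and $U\approx U'$ if also $U'\lesssim U$;
\item $\phi\equiv\psi$ if $\im(\phi-\psi)\lesssim V$.
\end{itemize}
The relations $\approx$ and $\lesssim$ survive any bounded number of sums, compositions and intersections. If $\im\phi\lesssim\im\psi$, then $\phi\approx\psi X$ for some linear map $X$.

By Eq.~\ref{cartan}, the numbers $\gamma$, $\delta$ and $s_1-s_{n-1}$ are $O(\eps)$. Hence $\kappa=m-(n-1)s_1+O(\eps)$. Let $F=\bigcap_{i\ge1}F_i$.

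\begin{lemma}
\label{setup}
The following hold.
\begin{enumerate}[(a)]
\item $\dim F=m-s_1+O(\eps)$ and $P_iF\lesssim F$.
\item $NV\approx V$ and $\ell_i(NJ+NJ')\lesssim V$.
\item Multiplication by $w_0$, as a map $K_0\to\F^r/V$, has a kernel of dimension $O(\eps)$.
\item $K\approx K_0+g(F)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For $j\ge2$, Eq.~\ref{maxrank} shows that $F_1$ and $F_j$ both lie in $\{y:z_jb(y)\in J+z_1J\}$, which has dimension $m-s_2$. So $F_1\approx F_j$.
Comparing dimensions gives $\Rel\approx\sum_i\rho_i(F)$. Since $e_i\otimes P_jy-e_j\otimes P_iy\in\Rel$ for $y\in F$, we get $P_iF\lesssim F$.

(b) Use $V\approx K^+$, $NK^+=V$ and Eq.~\ref{ell}.

(c) By Eq.~\ref{ell}, $w_0\mu_0(\rho)-\iota(\rho)\in V$ for all $\rho\in N\otimes M$. Also $V\approx K^+$, and $\iota(\rho)\in K^+$ only if $\mu_0(\rho)=0$.

(d) We have $V\approx K+\iota(\Rel)\approx K+\sum_i\ell_ib(F)\subseteq K+\sum_{i\ge1}z_ig(F)$. The map in Eq.~\ref{free} has a kernel of dimension $O(\eps)$, so we may compare the components with $i=1$.
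\end{proof}

Modify each $P_i$ by a map of rank $O(\eps)$ so that it maps $F$ to $F$. Then $z_ib\approx bP_i$ and $P_iP_j\approx P_jP_i$ on $F$. For $i\ge1$, define on $F$
\[u_i=b'P_i-z_ib',\qquad \tau_i=\ell_ib-u_i\approx g_i-gP_i.\]
Then $Wu_i=\rho_i$, where $\rho_i$ now uses the modified $P_i$. By Eq.~\ref{maxrank} and $\im(w_0u_i)\subseteq V$,
\begin{equation}
\label{tau}
\tau_i(F)\lesssim J+z_iJ,\qquad w_0\tau_i\equiv w_0\ell_ib\equiv\ell_ig.
\end{equation}

\begin{lemma}
\label{small-s}
$s_1=O(\eps)$.
\end{lemma}
For $n\ge5$ this is immediate from Eq.~\ref{cartan}. The proof below also covers $n=4$.
\begin{proof}
By (N2), Lemma \ref{setup}(b,d) and Eq.~\ref{tau},
\[\T=\ell_i(K+NJ')\lesssim V+\ell_ig(F)\lesssim V+w_0(J+z_iJ).\]
Since $w_0\T\subseteq\T$, Lemma \ref{setup}(c) gives $K_0\cap\T\lesssim J+z_iJ$ for every $i\ge1$.
The space $(J+z_1J)\cap(J+z_2J)$ has dimension $m+s_1-s_2$, so
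\begin{equation}
\label{KT}
K_0\cap\T\lesssim J.
\end{equation}

Let $F^*=\{y\in F:w_0\ell_ib(y)\in V\ \forall i\ge1\}$. By Lemma \ref{setup}(b), $P_jF^*\lesssim F^*$.
By Lemma \ref{setup}(b) and Eq.~\ref{tau}, $F\cap g^{-1}(K_0)\lesssim F^*$. Therefore
\[\dim F^*\ge\dim F-\kappa-O(\eps)=(n-2)s_1-O(\eps).\]
It remains to show that $\dim F^*=O(\eps)$. Restrict all maps to $F^*$.

By Eq.~\ref{tau} and Lemma \ref{setup}(c), $\tau_i\approx0$, so $\ell_ib\approx u_i$.
The map $E_j=w_jb'-w_0b'P_j$ takes values in $K$ and satisfies $E_j=\ell_jb'-w_0u_j\approx\ell_j(b'-w_0b)$.
Thus $\im E_j\lesssim\T$, and
\[\ell_i\ell_jb\approx \ell_jb'P_i-z_i\ell_jb'\approx E_jP_i-z_iE_j.\]
The left side is symmetric in $i$ and $j$. Taking $i\ne j$ and comparing components in Eq.~\ref{free} gives $\im E_j\lesssim K_0$.
By Eq.~\ref{KT}, $\im E_j\lesssim J$. Hence $H=\sum_{i,j}\ell_i\ell_jb(F^*)$ satisfies $H\lesssim K_0\cap\T\lesssim J$.
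Since also $NH\lesssim H$, we have $H\lesssim b(F)$.

Write $\ell_1^2b\approx bX$ and $\ell_1\ell_2b\approx bX'$ with $X,X':F^*\to F$. Then $\ell_2bX\approx\ell_1bX'$.
Applying $W$ gives $\rho_2X\approx\rho_1X'$, whose $e_2$ component says $X\approx0$.
So $\ell_1^2b\approx0$ on $F^*$. But $\ell_1^2b$ has the same kernel as $\ell_1b$, which is injective on $F$.
\end{proof}

Now $F\approx M$, $K_0\approx J$ and $K\approx J+g(M)$. Extend the $P_i$ arbitrarily to endomorphisms of $M$, and extend $u_i,\rho_i,\tau_i$ by their formulas.

\begin{lemma}
\label{intertwine}
There are $Q_0,\dots,Q_{n-1}:M\to M$ such that the maps $c_i=w_ib-bQ_i$ satisfy, for all $0\le h,i<n$,
\[z_hc_i\approx c_iP_h,\qquad w_hc_i\approx c_iQ_h,\qquad z_hb'\approx b'P_h-c_h+c_0P_h,\qquad w_hb'\approx b'Q_h+c_0Q_h.\]
\end{lemma}
\begin{proof}
Choose $T_i$ for $i\ge1$, and $Q_j,Q_j'$ for $j\ge0$, such that
\[\ell_ib\approx bT_i+u_i,\qquad w_jb'\approx gQ_j+bQ_j'.\]

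\textit{Step 1: the maps $u_i$.}
By Eq.~\ref{tau} and Lemma \ref{setup}(b),
\[w_0bT_iP_h\equiv z_hw_0\ell_ib\equiv w_0bP_hT_i.\]
So $[T_i,P_h]\approx0$ by Lemma \ref{setup}(c), and hence $z_hu_i\approx u_iP_h$. Since $z_ig\approx gP_i-u_i$,
\[w_ju_i=w_jb'P_i-z_iw_jb'\approx u_iQ_j+g[Q_j,P_i]+b[Q_j',P_i].\]
Applying $W$ to $z_hw_ju_i\approx w_ju_iP_h$, for $h\ge1$, gives $\rho_i[P_h,Q_j]\approx\rho_h[Q_j,P_i]$. For $i\ne h$, the $e_i$ component says $[P_h,Q_j]\approx0$.

It follows that
\[W(w_hw_ju_i)\approx\rho_iQ_hQ_j+e_h\otimes[Q_j',P_i].\]
The left side is symmetric in $h$ and $j$. As $n\ge4$, we can take $h\notin\{0,i,j\}$, and the $e_h$ component says $[Q_j',P_i]\approx0$.
Thus $w_ju_i\approx u_iQ_j$. Because $u_1$ is injective, all the $P_h$ and $Q_j$ commute up to $\approx$.

\textit{Step 2: the maps $T_i$.}
We have
\[\ell_j\ell_ib\approx bT_jT_i+u_jT_i+u_i(Q_j-Q_0P_j).\]
Applying $W$ and using symmetry for $i\ne j$ gives $T_i\approx Q_i-Q_0P_i$.
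For $i=j$ we then get $\ell_i^2b\approx(bT_i+2u_i)T_i$. The map $\ell_i^2b$ has the same kernel as $\ell_ib$, so $T_i$ has rank $m-O(\eps)$.

\textit{Step 3: the map $c_0$.}
The relations found so far give, for $i\ge1$,
\[c_i\approx u_i+c_0P_i,\qquad z_ic_0\approx c_0P_i,\qquad \ell_ic_0\approx c_0T_i.\]
Put $\Gamma=w_0c_0-c_0Q_0$ and $\Lambda_h=Q_0Q_h+Q_h'$. Since $g=b'+c_0+bQ_0$, we have for all $h\ge0$
\[w_hc_0\approx c_0Q_h+\Gamma P_h,\qquad w_hb'\approx b'Q_h+c_0Q_h+b\Lambda_h.\]
It remains to show $\Gamma\approx0$ and $\Lambda_h\approx0$. Expanding $w_hw_ib'=w_iw_hb'$ yields
\begin{equation}
\label{gamma}
\Gamma(P_hQ_i-P_iQ_h)\approx c_i\Lambda_h-c_h\Lambda_i+b\bigl([Q_i,\Lambda_h]-[Q_h,\Lambda_i]\bigr).
\end{equation}
Note that $Wc_i(y)=e_i\otimes y$. For $h=0$, Eq.~\ref{gamma} gives $W\Gamma T_i\approx e_i\otimes\Lambda_0-e_0\otimes\Lambda_i$.
Taking $i=1,2$ and using Step 2, we find $\im W\Gamma\lesssim e_0\otimes M$.
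Now let $h$ be arbitrary and choose $i\notin\{0,h\}$. Applying $W$ to Eq.~\ref{gamma} and taking the $e_i$ component gives $\Lambda_h\approx0$.
Finally, Eq.~\ref{gamma} with $(h,i)=(0,1)$ gives $\Gamma T_1\approx0$, so $\Gamma\approx0$.
\end{proof}

\begin{lemma}
\label{weyl-exists}
Let $d=2n-1$. There are diagonal $m\times m$ matrices $Y_1,\dots,Y_d$ and matrices $D_1,\dots,D_d$ with $[Y_i,D_i]\approx I$ and $[Y_h,D_i]\approx0$ for $h\ne i$.
\end{lemma}
\begin{proof}
The map $(y_i)_i\mapsto\sum_ic_i(y_i)$ from $M^n$ to $\F^r$ is injective, so it becomes bijective after restricting to suitable $nm$ coordinates.
Restriction to coordinates commutes with multiplication. Following it by the inverse of this bijection gives maps $\sigma_i:\F^r\to M$ with
\[\sigma_ic_i=I,\qquad \sigma_ic_j=0\ \ (j\ne i),\qquad \sigma_iz_h\approx P_h\sigma_i,\qquad \sigma_iw_h\approx Q_h\sigma_i.\]
Take $P_1,\dots,P_{n-1},Q_0,\dots,Q_{n-1}$ as the $Y$'s. Pair $P_i$ with $-\sigma_ib'$ and $Q_i$ with $\sigma_ib$.
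The commutation relations follow by applying $\sigma_i$ to $z_hb\approx bP_h$, to $w_hb=bQ_h+c_h$, and to the last two relations of Lemma \ref{intertwine}.

Next restrict $c_0$ to $m$ coordinates on which it is bijective. Conjugating by this bijection makes every $P_h$ and $Q_h$ diagonal up to $\approx$, and we replace them with these diagonal matrices.
\end{proof}

The lower bound in Theorem \ref{n2m} now follows from a statement about matrices alone.
Its proof combines Petridis's proof of Pl\"unnecke's inequality \cite{petridis}, in the linear form of Lecouvey \cite{lecouvey}, with the minimal-degree argument from the joints problem \cite{kss,quilodran}.

\begin{lemma}
Let $Y_1,\dots,Y_d$ be diagonal $m\times m$ matrices over an algebraically closed field.
Suppose all the matrices $[Y_i,D_i]-I$ and $[Y_h,D_i]$ $(h\ne i)$ have rank at most $\eta$. Then $\eta\ge m^{1-1/d}/(4d^3)$.
\end{lemma}
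\begin{proof}
Define commuting operators $\tilde Y_1,\dots,\tilde Y_d$ on $(\F^m)^{d+1}$ by requiring, for every polynomial $G$,
\[G(\tilde Y)(v,v_1,\dots,v_d)=\Bigl(G(Y)v,\ \bigl(G(Y)v_i-(\partial_iG)(Y)v\bigr)_{1\le i\le d}\Bigr).\]
This is consistent by the product rule. Let $S$ be the span of $I,\tilde Y_1,\dots,\tilde Y_d$.
The graph $U_0=\{(v,D_1v,\dots,D_dv):v\in\F^m\}$ satisfies $\dim SU_0\le m+d^2\eta$.
Choose a nonzero subspace $U\subseteq U_0$ minimizing $\lambda=\dim SU/\dim U$. Then $\lambda\le1+d^2\eta/m$.

We claim $\dim CSU\le\lambda\dim CU$ for every space $C$ of polynomials in $\tilde Y$. Induct on $\dim C$, writing $C=C'\oplus\F G$ and $X=\{u\in U:Gu\in C'U\}$.
Since $GSX\subseteq C'SU$,
\[\dim CSU/C'SU\le\dim SU-\dim SX\le\lambda(\dim U-\dim X)=\lambda\dim CU/C'U.\]
This proves the claim, so $\dim S^qU\le\lambda^q\dim U$. Take $q=\ceil{dm^{1/d}}$, for which $\binom{q+d}{d}>m$.

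Let $\xi_1,\dots,\xi_m\in\F^d$ be the joint eigenvalues of the $Y_h$, and put $I_1=\{1,\dots,m\}$.
While $I_j\ne\emptyset$, let $G_j$ be a nonzero polynomial of least degree vanishing at $\xi_p$ for all $p\in I_j$, and put
\[I_{j+1}=\{p\in I_j:\nabla G_j(\xi_p)=0\}.\]
We have $\deg G_j\le q$. By minimality, $G_j$ is not a proper power of another polynomial, so it has a nonzero partial derivative in any characteristic. By minimality again, $I_{j+1}\ne I_j$.

Let $E$ consist of the elements of $S^qU$ with first component zero. Let $E_j\subseteq E$ consist of those whose components all vanish on $I_j$.
Let $U_j\subseteq U$ consist of the elements whose first component $v$ is supported on $I_j$.
For $u\in U_j$, the vector $G_j(\tilde Y)u$ lies in $E$, and its entries at $p\in I_j$ are $-v_p\nabla G_j(\xi_p)$.
So it lies in $E_{j+1}$, and it lies in $E_j$ only if $u\in U_{j+1}$.
Thus $\dim E_{j+1}/E_j\ge\dim U_j/U_{j+1}$, and summing gives $\dim E\ge\dim U$.

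Since $E\cap U=0$, we conclude that $\lambda^q\ge2$. Hence $qd^2\eta/m\ge\ln2>\frac12$, while $q\le2dm^{1/d}$.
\end{proof}

\subsubsection{$n=4$ and $m\in\{4,5\}$}
To prove Theorem \ref{42m}, suppose $\eps\le1$. Then $k_0\le2m+1$.
Eq.~\ref{cartan} gives $\gamma+s_1-s_3\le3$, and Lemma \ref{expand} with (N4) gives $s_1\ge3$.

\begin{lemma}
We have $\gamma=0$ and $s_1=m-1$, and $\Rel\subseteq N\otimes M'$ for some $4$-dimensional $M'\subseteq M$.
\end{lemma}
\begin{proof}
If $s_3=0$, then $s_1=3$ and $\gamma=0$. Lemmas \ref{constant} and \ref{direct} give $4(m-3)\le m$, so $m=4$ and we take $M'=M$.

Suppose $s_3>0$. By (N4), contraction with $e$ fails to map $\Rel$ onto $M$ for every $e\in N^*$.
This matrix of linear forms in $e$ thus has a nonzero homogeneous polynomial vector in its left kernel.
In other words, there is a nonzero linear map $\pi:M\to\mathrm{Sym}^qN$ such that $x\otimes y\mapsto x\,\pi(y)$ vanishes on $\Rel$.
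Let $M'=\ker\pi$ and $v=m-\dim M'$. Then
\[k_0\ge\dim\bigl(N\cdot\pi(M)\bigr)+\dim Nb(M').\]
By Macaulay's theorem \cite{macaulay}, among spaces of forms of a given degree and dimension, lexicographic segments generate the least in the next degree.
So the first term is at least $4,7,9,10,13$ for $v=1,2,3,4,5$ respectively.
By Lemma \ref{expand}, the second is at least $m-v+3$ when $v<m$.
The only case compatible with $k_0\le2m+1$ is $m=5$, $v=1$.

Since $v=1$, we have $\Rel\subseteq N\otimes M'$. Lemma \ref{expand} gives an $x$ with $\dim(b(M')+a(x)b(M'))\ge7$. Hence $\dim(J+a(x)J)\ge9$ and $s_1\ge4$.
As $s_1+s_2+s_3\le6$, we get $(s_1,s_2,s_3)=(4,1,1)$ and $\gamma=0$.
\end{proof}

Thus $\Rel=\Rel_*$, and each $G_i=F_i$ is one-dimensional with $G_i,P_iG_i\subseteq M'$.
By Lemma \ref{direct}, the $G_i$ are all spanned by one vector $y$, and $P_0y,\dots,P_3y$ is a basis of $M'$.
Identify $P_iy$ with $e_i$ and put $\phi=b(y)$. Then $b=\phi a$ on $M'$, and $b_t=\phi a_t$ at the rank-two coordinates.

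Now $\Rel\subseteq N\otimes N$ is a space of bilinear forms on $N^*$. It contains the $6$-dimensional space of alternating forms and has dimension $4m-k_0\ge7$.
Choose a $7$-dimensional $\Rel'$ between the two. The quadratic forms $\rho(e,e)$ for $\rho\in\Rel'$ define a single quadric surface $\mathcal Q$.

Write $a_p,a'_p\in N^*$ for the $p$-th coordinates of $a,a'$. If $p$ has rank two and $\phi_p\ne0$, the line through $a_p$ and $a_p'$ lies on $\mathcal Q$, because $\Rel'\subseteq\Rel_*$.
For $\rho\in\Rel'$, the vector $\iota(\rho)$ lies in $\T$ and has entries $\phi_p\,\rho(a_p',a_p)$ at the rank-two coordinates.
Since $\iota$ is injective, the functionals $\rho\mapsto\rho(e,e')$, for $e,e'$ spanning a line on $\mathcal Q$, span a space of dimension $7$.
Each $\rho\in\Rel'$ is alternating on every linear subspace of $\mathcal Q$, so up to scaling such a functional depends only on the line. There are three cases.
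\begin{itemize}
\item If $\mathcal Q$ is a union of at most two planes, each plane contributes at most $3$ dimensions.
\item If $\mathcal Q$ is an irreducible cone, all its lines pass through the vertex and contribute at most $4$ dimensions.
\item If $\mathcal Q$ is smooth, the functional is quadratic in the parameter of each of the two rulings, so each ruling contributes at most $3$ dimensions.
\end{itemize}
The total is at most $6$ in every case, a contradiction. Hence $r\ge6m+2$.

\section{New upper bounds}
\subsection{$n\ge4$}
The commutation relations of Lemma \ref{weyl-exists} can also be used to build an algorithm. It works for every format.

\begin{lemma}
\label{leibniz}
Let $\F$ be infinite, $nl\ge2$, and $m_q=\binom{q+nl-1}{nl-1}$. Then $R(\ang{n,l,m_q})\le l\,m_{q+1}+n\,m_q$.
\end{lemma}
\begin{proof}
Identify the rows of $B$ with forms $f_1,\dots,f_l$ of degree $q$ in $nl$ variables $X_{ij}$, and put $\lambda=\sum_{i,j}A_{ij}X_{ij}$. By the product rule, row $i$ of $AB$ is
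\[\sum_jA_{ij}f_j=\sum_j\frac{\partial(\lambda f_j)}{\partial X_{ij}}-\lambda\sum_j\frac{\partial f_j}{\partial X_{ij}}.\]
Differentiation is linear and uses no bilinear products.
By evaluation and interpolation, each of the $l$ forms $\lambda f_j$ takes $m_{q+1}$ products, and each of the $n$ forms $\lambda\sum_j\partial f_j/\partial X_{ij}$ takes $m_q$.
\end{proof}

Given $m$, take the least $q$ with $m_q\ge m$. For fixed $n$ and $l$, both $m_q$ and $m_{q+1}$ are $m+O(m^{1-1/(nl-1)})$. The case $l=2$ completes the proof of Theorem \ref{n2m}.

\begin{remark}
Substituting for one row of $B$ shows $R(\ang{n,l,m})\ge R(\ang{n,l-1,m})+m$. Hence, over infinite fields, $R(\ang{n,l,m})/m\to n+l$ for all fixed $n\ge4$ and $l\ge2$.
\end{remark}

\subsection{$n=3$}
As in \cite{hopcroft}, we run several copies of Strassen's algorithm \cite{strassen} that share products.
A \textit{block} consists of vectors $u_1+u_2+u_3=0$ in $\F^3$ and $v_1+v_2+v_3=0$ in $\F^m$.
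Its \textit{outputs} are the nine tensors $u_i\otimes v_j$, and its tensor of \textit{color} $j$ is $u_j\otimes v_j$.

\begin{lemma}
\label{blocks}
Suppose the outputs of $t$ blocks span $\F^3\otimes\F^m$, and their tensors of color $j$ span a space of dimension $k_j$. Then $R(\ang{3,2,m})\le t+2(k_1+k_2+k_3)$.
\end{lemma}
\begin{proof}
Write $u^\intercal ABv=\det(x,y)$, where $x=u^\intercal A$ and $y$ is $Bv$ turned by a right angle.
Let $\lambda_1,\lambda_2$ be the coordinates on $\F^2$ and $\lambda_3=-\lambda_1-\lambda_2$.
To a tensor $u\otimes v$ of color $j$ assign the two products $\lambda_{j+1}(x)\lambda_{j+2}(y)$ and $\lambda_{j+2}(x)\lambda_{j+1}(y)$, with indices modulo $3$.
Their difference is $\det(x,y)$. They depend linearly on $u\otimes v$, so $2k_j$ multiplications give all of them.
One more multiplication per block gives
\begin{align*}
\det(x_1,y_2)={}&\bigl(\lambda_1(x_2)-\lambda_2(x_1)\bigr)\bigl(\lambda_1(y_2)-\lambda_2(y_1)\bigr)\\
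&+\lambda_3(x_1)\lambda_2(y_1)+\lambda_1(x_2)\lambda_3(y_2)+\lambda_1(x_3)\lambda_2(y_3).
\end{align*}
The tensors $u_1\otimes v_2$ and $u_j\otimes v_j$ span the outputs of the block.
\end{proof}

We arrange the blocks along a Pappus configuration. Fix distinct $\xi_0,\xi_1,\xi_2\in\F$, indexed modulo $3$, and take the nine lines
\[X=\xi_i,\qquad Y=\xi_i,\qquad X+Y=\xi_i+\xi_{i+1}\]
in the projective plane. Give color $1$ to their three points at infinity, color $2$ to the points $(\xi_i,\xi_{i+1})$, and color $3$ to the points $(\xi_{i+1},\xi_i)$.
Each line contains one point of each color, and each point lies on three lines. So any two points of different colors are joined by one of the lines.

Call a set of these points \textit{closed} if it contains the third point of a line whenever it contains two.
A closed set $Z$ that contains a line and a further point contains all nine points.
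Indeed, projecting from points of $Z$ shows that $Z$ has equally many points of each color, hence at least two.
If it had exactly two, projection from the missing point of color $1$ would send two points of color $2$ to the single missing point of color $3$.

Let $p_1,p_2,p_3$ be the lines $X=\xi_0$, $X=\xi_1$, $Y=\xi_2$. Any two of them meet in a colored point that is not on the third.
Let $\sigma_1+\sigma_2+\sigma_3=0$ span $\F^2$. Put $V_{p_i}=\F^2/\F\sigma_i$, and $V_p=\F^2$ for the other six lines, so that $\sum_p\dim V_p=15$.

Take one copy of $V_p$ for each point $u\in p$, and write $[u,p,\sigma]$ for the class of $\sigma\in\F^2$ in that copy.
Let $M$ be the quotient of the $45$-dimensional direct sum of these copies by the relations
\[\sum_{u\in p}[u,p,\sigma]=0\quad\text{for each line }p,\qquad \sum_{p\ni u}[u,p,\sigma]=0\quad\text{for each point }u.\]
These are $15+18$ relations. For each $\sigma$ the two families have the same sum, so $\dim M\ge45-33+2=14$.

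For each line $p$ and each $\sigma$ in a basis of $V_p$, form a block. Its $u_j$ represent the three points of $p$, scaled to sum to zero, and its $v_j$ are the corresponding vectors $[u,p,\sigma]$.
This gives $15$ blocks. At a point $u$, the vectors $[u,p,\sigma]$ span at most $\sum_{p\ni u}\dim V_p-2$ dimensions. Hence $k_1+k_2+k_3\le45-18=27$.

\begin{lemma}
The outputs of these blocks span $\F^3\otimes M$.
\end{lemma}
\begin{proof}
View a functional vanishing on all outputs as a map $\psi:M\to(\F^3)^*$. Then $\psi[u,p,\sigma]$ is a multiple of the equation $h_p$ of $p$.
Up to scaling, the three lines through $u$ satisfy a unique dependency $\sum_{p\ni u}d_{u,p}h_p=0$, and all $d_{u,p}$ are nonzero.
The point relations therefore give
\[\psi[u,p,\sigma]=\zeta_\sigma(u)\,d_{u,p}h_p,\]
where the scalar $\zeta_\sigma(u)$ is linear in $\sigma$. The line relations give $\sum_{u\in p}d_{u,p}\zeta_\sigma(u)=0$, so the zero set of each $\zeta_\sigma$ is closed.

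The function $\zeta_{\sigma_i}$ vanishes on $p_i$. Since $\zeta_{\sigma_1}+\zeta_{\sigma_2}+\zeta_{\sigma_3}=0$, it also vanishes at the common point of the other two special lines. Thus every $\zeta_{\sigma_i}$ is zero, and $\psi=0$.
\end{proof}

By Lemma \ref{blocks}, $R(\ang{3,2,14})\le15+2\cdot27=69$. This completes the proof of Theorem \ref{32m}.

\begin{thebibliography}{99}
\bibitem{survey}
Markus Bl\"aser.
Fast matrix multiplication.
Theory of Computing Library, Graduate Surveys, 5:1-60, 2013.

\bibitem{brockett}
Roger W. Brockett, David P. Dobkin.
On the number of multiplications required for matrix multiplication.
SIAM Journal on Computing, 5(4):624-628, 1976.

\bibitem{eds}
R. L. Bryant, S. S. Chern, R. B. Gardner, H. L. Goldschmidt, P. A. Griffiths.
Exterior Differential Systems.
Springer, 1991.

\bibitem{hopcroft}
J. E. Hopcroft, L. R. Kerr.
On minimizing the number of multiplications necessary for matrix multiplication.
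SIAM Journal on Applied Mathematics, 20(1):30-36, 1971.

\bibitem{kss}
Haim Kaplan, Micha Sharir, Eugenii Shustin.
On lines and joints.
Discrete \& Computational Geometry, 44:838-843, 2010.

\bibitem{lecouvey}
C\'edric Lecouvey.
Pl\"unnecke and Kneser type theorems for dimension estimates.
Combinatorica, 34:331-358, 2014.

\bibitem{lotti}
Grazia Lotti, Francesco Romani.
On the asymptotic complexity of rectangular matrix multiplication.
Theoretical Computer Science, 23:171-185, 1983.

\bibitem{macaulay}
F. S. Macaulay.
Some properties of enumeration in the theory of modular systems.
Proceedings of the London Mathematical Society, 26:531-555, 1927.

\bibitem{novikov}
Alexander Novikov et al.
AlphaEvolve: A coding agent for scientific and algorithmic discovery.
2025. \url{https://arxiv.org/abs/2506.13131}

\bibitem{petridis}
Giorgis Petridis.
New proofs of Pl\"unnecke-type estimates for product sets in groups.
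Combinatorica, 32:721-733, 2012.

\bibitem{quilodran}
Ren\'e Quilodr\'an.
The joints problem in $\mathbb{R}^n$.
SIAM Journal on Discrete Mathematics, 23:2211-2213, 2010.

\bibitem{shitov}
Yaroslav Shitov.
Determining the tensor rank of $(2,2,M)$ matrix multiplication with GPT-5.6 Sol.
2026. \url{https://doi.org/10.13140/RG.2.2.29432.61441}

\bibitem{strassen}
Volker Strassen.
Gaussian elimination is not optimal.
Numerische Mathematik, 13:354-356, 1969.

\bibitem{tsyganov}
Askar Tsyganov, Uliana Parkina, Sergey Samsonov, Maxim Rakhuba.
A lower bound for $\ang{3,2,m}$ matrix multiplication.
2026. \url{https://arxiv.org/abs/2609.22054}

\bibitem{uznanski}
Przemys{\l}aw Uzna\'nski.
Rectangular matrix multiplication from polynomial products.
2026. \url{https://arxiv.org/abs/2610.10494}

\bibitem{yang}
Jason Yang.
New lower bounds on tensor rank of $(n,2,m)$ matrix multiplication with GPT-6.
2026. \url{https://arxiv.org/abs/2609.14393}
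\end{thebibliography}
\end{document}
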